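\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lc}{\mathrm{LC}_n}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Uniqueness in the functional $L^p$ Minkowski problem]{Uniqueness in the $L^p$ Minkowski problem for even log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
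For $0<p<1$, Rotem solved the even $L^p$ Minkowski problem for log-concave functions up to an unspecified multiplicative constant, and left uniqueness open. We prove that an even solution with $f(0)>e^{n(1-p)/p}$ is determined by its integral, and also by the constant. For the first statement this threshold is optimal for every $n$ and $p$. We also show that every large enough constant is attained, under necessary and sufficient conditions on the data and with the boundary measure prescribed as well. If the boundary measure is left free, the constant can be taken to be $1$.

The main tool is a sharp $L^p$-Brunn--Minkowski inequality for even log-concave functions, which we derive from the recently proved log-Brunn--Minkowski inequality for convex bodies.
\end{abstract}

\maketitle

\section{The functional $L^p$ Minkowski problem}\label{sec:intro}

We prove two theorems, and introduce them separately. The present section describes the Minkowski problem and ends with the main theorem. Section \ref{sec:BM} describes the Brunn--Minkowski type inequality behind it. This inequality and the uniqueness of solutions are proved in Sections \ref{sec:BL} and \ref{sec:unique}, existence is proved in Section \ref{sec:exist}, and Section \ref{sec:examples} contains the examples showing optimality.

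Throughout the paper
\[
0<p<1,\qquad q=1-p,\qquad s_*=\frac{nq}{p}.
\]
Let $K\subseteq\RR^n$ be a convex body containing the origin, with support function $h_K$ and surface area measure $S_K$. Following Lutwak (\cite{Lut}), its $L^p$-surface area measure is $S_{K,p}=h_K^{q}S_K$. Every even finite measure on $\Sph$ that is not concentrated on a great subsphere equals $S_{K,p}$ for some body $K=-K$ (see Section 9.2 of \cite{Sch}). The variational proof first gives this up to a constant, which is then removed by dilating $K$.

To pass to functions, let $\lc$ be the class of upper semi-continuous log-concave functions $f=e^{-\phi}$ on $\RR^n$ with $0<\int f<\infty$. The support function of $f$ is the Legendre transform
\[
h_f(y)=\phi^*(y)=\sup_x\left(\langle x,y\rangle-\phi(x)\right).
\]
The support $K_f=\overline{\{f>0\}}$ satisfies $h_{K_f}(\theta)=\lim_{R\to\infty}h_f(R\theta)/R$. Sums and dilations are given by $(f\star g)(x)=\sup_yf(y)g(x-y)$ and $(\tau\cdot g)(x)=g(x/\tau)^\tau$, so that $h_{f\star(\tau\cdot g)}=h_f+\tau h_g$. We write $\delta(f,g)$ for the right derivative of $\tau\mapsto\int f\star(\tau\cdot g)$ at $0$.

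\begin{defn}
For $f=e^{-\phi}\in\lc$, the measure $S_f$ on $\RR^n$ is the image of $f\dd x$ under $\nabla\phi$. The boundary measure $T_f$ on $\Sph$ is the image of $f\dd\HH^{n-1}|_{\partial K_f}$ under the Gauss map of $K_f$.
\end{defn}

Functions with $T_f=0$ were named essentially continuous by Cordero-Erausquin and Klartag (\cite{CK}), who solved the Minkowski problem for them. The theory for $p=1$ is now complete, by work of Colesanti and Fragal\`a, of Rotem, and of Falah and Rotem. We will use it in the following form.

\begin{thm}\label{thm:known}
Let $f,g\in\lc$.
\begin{enumerate}
\item \textup{(\cite{R1,R2})} $\delta(f,g)=\int h_g\dd S_f+\int h_{K_g}\dd T_f$.
\item \textup{(\cite{CF})} $\delta(f,f)$ is finite, and $\delta(f,g)-\delta(f,f)\ge\int f\cdot\log\left(\int g/\int f\right)$.
\item \textup{(\cite{FR})} A pair of Borel measures $\mu$ on $\RR^n$ and $\nu$ on $\Sph$ is the pair $(S_k,T_k)$ of some $k\in\lc$ if and only if both are finite, $\mu\ne0$, and $\mu+\nu$ has a finite first moment, is centered and is not supported on a hyperplane. The function $k$ is unique up to translation.
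\end{enumerate}
\end{thm}

\begin{defn}
The \emph{height} of an even function $f\in\lc$ is $\log f(0)=\min h_f$. If it is non-negative, the $L^p$-surface area measures of $f$ are
\[
S_{f,p}=h_f^{q}S_f,\qquad T_{f,p}=h_{K_f}^{q}T_f.
\]
\end{defn}

The measure $S_{f,p}$ was introduced by Rotem, who proved the following existence theorem. An analogous result for $p>1$ is due to Fang, Xing and Ye (\cite{FXY}).

\begin{thm}[\cite{R1}]\label{thm:rotem}
Suppose that $\mu$ is a finite even Borel measure on $\RR^n$ which has a finite first moment and is not supported on a hyperplane. Then $S_{f,p}=c\mu$ for some $c>0$ and some even $f\in\lc$ of non-negative height.
\end{thm}

As is pointed out in \cite{R1}, this theorem neither controls $c$ nor says whether $f$ is unique. Both questions are harder than for bodies, since $S_{f,p}$ is not homogeneous under dilation of $f$ or under multiplication of $f$ by a constant. We treat them for the full problem
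\begin{equation}\label{eq:problem}
S_{f,p}=c\mu,\qquad T_{f,p}=c\nu.
\end{equation}
An even $f\in\lc$ of non-negative height that satisfies \eqref{eq:problem} with $c>0$ will be called a \emph{solution with constant $c$}. Taking $\nu=0$ amounts to asking for essentially continuous solutions.

\begin{defn}
A pair of finite even Borel measures $\mu$ on $\RR^n$ and $\nu$ on $\Sph$ is \emph{admissible} if $\mu\neq0$, $\int|y|^p\dd\mu<\infty$, and $\mu+\nu$ is not supported on a hyperplane.
\end{defn}

Admissibility is necessary for the existence of a solution of positive height. This follows from Theorem \ref{thm:known} and the inequalities $h^q\le1+h$ and $h^q|y|^p\le h+|y|$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(\mu,\nu)$ be an admissible pair.
\begin{enumerate}
\item Let $f,g$ be solutions of height larger than $s_*$, with constants $c_f,c_g$. If $\int f=\int g$, or if $c_f=c_g$, then $f=g$. If $\int f<\int g$, then
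\[
\frac{c_f}{\int f}\le\frac{c_g}{\int g}.
\]
\item For every large enough $c$ there is exactly one solution with constant $c$ and height larger than $s_*$.
\end{enumerate}
The number $s_*$ is optimal in $(1)$: for every $s<s_*$, some admissible pair $(\mu,0)$ has two different solutions with equal integrals and heights larger than $s$. Moreover, there is an admissible pair $(\mu,0)$ that has no solution with constant $c\le1$.
\end{thm}

So the constant cannot be removed if one insists on essential continuity. Theorem \ref{thm:rotem} makes no such demand, and there it can be removed, under weaker assumptions.

\begin{cor}\label{cor:one}
If $\mu\ne0$ is a finite even Borel measure on $\RR^n$ and $\int|y|^p\dd\mu<\infty$, then $\mu=S_{f,p}$ for an even $f\in\lc$ of positive height.
\end{cor}

Two borderline questions are not settled here. We do not treat solutions of height exactly $s_*$. Also, for the implication ``$c_f=c_g\Rightarrow f=g$'' taken by itself, we only show that the optimal threshold lies in the interval $[s_*-q,s_*]$.

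\section{$L^p$-Brunn--Minkowski inequalities}\label{sec:BM}

For convex bodies, B\"or\"oczky, Lutwak, Yang and Zhang (\cite{BLYZ}) tied uniqueness to an $L^p$-Brunn--Minkowski inequality. They conjectured its strongest form, the case $p=0$, and proved it in the plane. The conjecture was proved in all dimensions in a recent preprint of OpenAI (\cite{OAI}). A preprint of Liu, Sun and Xiong (\cite{LSX}) proves it for all centered bodies, and deduces uniqueness in the $L^p$ Minkowski problem for such bodies.

\begin{thm}[\cite{OAI,LSX}]\label{thm:logBM}
For origin-symmetric convex bodies $K,L\subseteq\RR^n$ and $0<\tau<1$,
\[
\left|\left\{x:\ \langle x,\theta\rangle\le h_K(\theta)^{1-\tau}h_L(\theta)^\tau\text{ for all }\theta\in\Sph\right\}\right|\ge|K|^{1-\tau}|L|^\tau.
\]
\end{thm}

We need only its well-known infinitesimal form (\cite{CLM,KM}). Let $n\ge2$, and let $K=-K$ have smooth boundary, outer unit normal $n_K$ and positive definite second fundamental form $\II$. Put $H(x)=\langle x,n_K(x)\rangle$. Then every smooth even $\eta:\partial K\to\RR$ with $\int_{\partial K}\eta H\dd\HH^{n-1}=0$ satisfies
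\begin{equation}\label{eq:local}
n\int_{\partial K}\eta^2H\dd\HH^{n-1}\le\int_{\partial K}H^2\left\langle\II^{-1}\nabla_{\partial K}\eta,\nabla_{\partial K}\eta\right\rangle\dd\HH^{n-1}.
\end{equation}

Malliaris, Melbourne, Roberto and Roysdon (\cite{MMRR}) showed that Theorem \ref{thm:logBM} implies functional inequalities of Borell--Brascamp--Lieb type. The operation whose first variation is $S_{f,p}$ is a different one. It was defined in \cite{R1} by
\[
(1-\tau)\cdot f\star_p\tau\cdot g=\exp\left(-\left[\left((1-\tau)h_f^p+\tau h_g^p\right)^{1/p}\right]^*\right).
\]
For this operation the correct inequality depends on the height.

\begin{thm}\label{thm:BM}
Let $s>s_*$ and $\kappa=q/(s-s_*)$. If $f,g\in\lc$ are even and have height at least $s$, then for $0<\tau<1$
\[
\int(1-\tau)\cdot f\star_p\tau\cdot g\ \ge\left[(1-\tau)\left(\int f\right)^{-\kappa}+\tau\left(\int g\right)^{-\kappa}\right]^{-1/\kappa}.
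\]
No smaller $\kappa>0$ has this property. For $0<s<s_*$ the statement fails even with $\min\{\int f,\int g\}$ on the right hand side.
\end{thm}

For $f=e^s\oo_K$ and $g=e^s\oo_L$ with $|K|=|L|$ this is the $L^p$-Brunn--Minkowski inequality for symmetric bodies, so some input like Theorem \ref{thm:logBM} is unavoidable.

\section{A weighted Brascamp--Lieb inequality}\label{sec:BL}

This section proves the infinitesimal version of Theorem \ref{thm:BM}.

\begin{prop}\label{prop:BL}
Let $\phi:\RR^n\to\RR$ be smooth and even with $\nabla^2\phi\succ0$, and let $\EE$ denote integration against the probability density proportional to $e^{-\phi}$. Put
\[
\psi(x)=\langle x,\nabla\phi(x)\rangle-\phi(x)+\phi(0)+s_*,\qquad\|X\|^2=\left\langle(\nabla^2\phi)^{-1}X,X\right\rangle.
\]
Then for every bounded, smooth and even function $u$,
\[
\EE\left[\left(1+\frac q\psi\right)(u-\EE u)^2\right]\le\EE\|\nabla u\|^2.
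\]
\end{prop}

Without the term $q/\psi$ this is the Brascamp--Lieb inequality (\cite{BL}). The idea of improving it by using \eqref{eq:local} on the level sets of $\phi$ appears in the work of Kolesnikov, Livshyts and Rotem (\cite{KLR}) for homogeneous $\phi$, and in that of Kolesnikov (\cite{Kol}) for general $\phi$. Our difficulty is that level sets naturally produce the weight $1/\langle x,\nabla\phi\rangle$, which far from the origin may be much smaller than $q/\psi$.

We may assume that $\phi(0)=0$ and $\EE u=0$. In this section we write
\[
s=s_*,\qquad t=\phi(x),\qquad w=\langle x,\nabla\phi(x)\rangle,\qquad\partial F=\langle x,\nabla F\rangle.
\]
By convexity $w\ge t\ge0$, so $\psi=w-t+s\ge s$. Primes denote derivatives in $t$. For $t>0$ put
\[
A(t)=|\{\phi\le t\}|,\qquad[F]_t=\int_{\{\phi=t\}}\frac{F}{|\nabla\phi|}\dd\HH^{n-1}.
\]
Then $[1]_t=A'(t)$, $[w]_t=nA(t)$, and $A(t)/t^n$ is non-increasing. If $F$ is bounded and locally Lipschitz away from the origin, the divergence theorem for $xFe^{-\phi}$ gives
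\begin{equation}\label{eq:parts}
\EE\,\partial F=\EE\left[(w-n)F\right].
\end{equation}
The left hand side is understood as the limit of the integrals over $\{\epsilon<\phi<1/\epsilon\}$. The boundary terms are $O(A(\epsilon)+e^{-1/\epsilon}A(1/\epsilon))$ and disappear in the limit. In particular $\EE w=n$, so functions that are $O(1+w)$ are integrable.

We first split $u$ into parts adapted to the level sets. Define, for $t>0$ and $x\ne0$,
\[
\lambda(t)=\frac{e^t}{A(t)}\int_{\{\phi\le t\}}ue^{-\phi},\qquad\alpha=\frac{\lambda-\lambda'}{n},\qquad b=\frac{u-\lambda}{w},\qquad\eta=b+\alpha.
\]

\begin{lem}\label{lem:split}
The functions $\lambda,\lambda',b$ are bounded, $[w\eta]_t=0$ for all $t>0$, and
\begin{equation}\label{eq:alpha}
\EE[w\alpha^2]=\EE\left[\frac{\lambda^2}{n}+\frac{w\lambda'^2}{n^2}\right].
\end{equation}
\end{lem}

\begin{proof}
By the co-area formula $(e^{-t}A\lambda)'=e^{-t}[u]_t$. This reads $[u-\lambda]_t=-nA\alpha$, which is the identity $[w\eta]_t=0$.

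Near the origin $t$ and $w$ are comparable to $|x|^2$, and $u=u(0)+O(|x|^2)$ because $u$ is even. Hence $\lambda=u(0)+O(t)$ and $b=O(1)$ there. For $t\ge t_0>0$ we use $\EE u=0$ to replace the domain of integration by $\{\phi>t\}$, and get
\[
|\lambda(t)|\le\sup|u|\int_0^\infty e^{-r}\frac{A(t+r)}{A(t)}\dd r\le\sup|u|\int_0^\infty e^{-r}\left(1+\frac r{t_0}\right)^n\dd r.
\]
So $\lambda$ and $b$ are bounded, and then so are $\alpha=-[wb]_t/[w]_t$ and $\lambda'$. Finally, \eqref{eq:parts} with $F=\lambda^2$ gives
\[
n\EE\lambda^2=\EE[w(\lambda^2-2\lambda\lambda')]=\EE[w(n^2\alpha^2-\lambda'^2)].\qedhere
\]
\end{proof}

The next lemma is the only place where Theorem \ref{thm:logBM} is used.

\begin{lem}\label{lem:level}
The vector field $X=\nabla u-b\,(\nabla^2\phi)x$ satisfies $[\|X\|^2]_t\ge n[w\eta^2]_t$ for all $t>0$.
\end{lem}

\begin{proof}
If $n=1$, then $\eta=0$ by evenness and Lemma \ref{lem:split}. Let $n\ge2$ and $K=\{\phi\le t\}$. Differentiating $u=\lambda+wb$ gives $X=w\nabla b+(b+\lambda')\nabla\phi$, so the component of $X$ tangent to $\partial K$ is $w\nabla_{\partial K}\eta$. On the tangent space the quadratic form $\nabla^2\phi$ equals $|\nabla\phi|\,\II$. Restricting the supremum in $\|X\|^2=\sup_v(2\langle X,v\rangle-\langle\nabla^2\phi\,v,v\rangle)$ to tangent vectors, we obtain
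\[
\|X\|^2\ge\frac{w^2}{|\nabla\phi|}\left\langle\II^{-1}\nabla_{\partial K}\eta,\nabla_{\partial K}\eta\right\rangle.
\]
Since $H=w/|\nabla\phi|$ and $[w\eta]_t=0$, the claim follows from \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BL}]
Set $M=n+2s$, and define three functions of $t$ by
\[
\gamma=\min\left\{1,\frac tM\right\},\qquad k=\gamma t,\qquad m=\frac{s}{\max\{t,M\}}.
\]
Then $m<\frac12$, $\gamma s=mt$, $k'\le2\gamma$ and $qk/t^2=pm/n$. We will apply \eqref{eq:parts} to
\[
G=\left(w+\frac{qk}{\psi}\right)b^2.
\]
This function is bounded, since $b$ and $wb$ are bounded and $k\le w$. Its second summand is what handles the region far from the origin.

Let $\sigma=\langle(\nabla^2\phi)x,x\rangle$. We have $\partial t=w$, $\partial\psi=\sigma$, $\partial w=\sigma+w$ and $\partial b=\langle X,x\rangle/w-b-\lambda'$. Also $\|\nabla u\|^2=\|X\|^2+2b\langle X,x\rangle+\sigma b^2$. Therefore, almost everywhere,
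\begin{align*}
\|\nabla u\|^2-\partial G={}&\|X\|^2-\frac{2qk}{\psi w}b\langle X,x\rangle+\frac{qk}{\psi^2}\sigma b^2\\
&+wb^2+2wb\lambda'+\frac q\psi\left((2k-wk')b^2+2kb\lambda'\right).
\end{align*}
As $\langle X,x\rangle^2\le\sigma\|X\|^2$, the first line on the right is at least
\[
\left(1-\frac{qk}{w^2}\right)\|X\|^2\ge\left(1-\frac{pm}{n}\right)\|X\|^2.
\]
We integrate, use \eqref{eq:parts} and Lemma \ref{lem:level}, and subtract $\EE u^2=\EE(\lambda+wb)^2$. With
\[
N=\left((w-n+2)k-wk'\right)b^2+2kb\lambda',
\]
the result is
\[
D:=\EE\left[\|\nabla u\|^2-u^2\right]\ge\EE\left[(n-pm)w\eta^2-(n-1)wb^2-2nwb\alpha-\lambda^2+\frac{qN}\psi\right].
\]
All terms on the right are $O(1+w)$.

By Lemma \ref{lem:split}, $\EE[w\eta F(t)]=0$ for every bounded $F$. Since $b=\eta-\alpha$, this gives $\EE[w(\eta^2-b^2-2b\alpha)]=\EE[w\alpha^2]$, and by \eqref{eq:alpha}
\[
D\ge\EE\left[wb^2-pmw\eta^2+\frac{w\lambda'^2}{n}+\frac{qN}\psi\right].
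\]
Put $\xi=\eta+(1-\gamma)\lambda'/n$. For the same reasons,
\[
\EE[wb^2-mw\eta^2]=\EE\left[(1-m)w\eta^2+\frac{\lambda^2}n+\frac{w\lambda'^2}{n^2}\right]\ge\EE\left[(1-m)w\xi^2+\frac{\lambda^2}{n}\right].
\]
We write $wb^2=qwb^2+pwb^2$ and apply this to the second part. Since $1/n\ge p/n=q/s$, we arrive at $D-\EE[qu^2/\psi]\ge\EE[qP/\psi]$, where
\[
P=\psi wb^2+\frac\psi s\lambda^2-(\lambda+wb)^2+\frac{\psi w}{s}\left(n(1-m)\xi^2+\lambda'^2\right)+N.
\]

It remains to check that $P\ge0$ pointwise. Let
\[
\rho=\gamma\frac{w-t}{w}=\gamma-\frac kw,\qquad\zeta=\frac{w-t}{\psi}=1-\frac s\psi.
\]
We expand $(\lambda+wb)^2$, discard the non-negative term $(\psi/s-1)\lambda^2$, and substitute $\lambda=n\xi-nb+\gamma\lambda'$ in $-2\lambda wb$. This gives
\begin{align*}
\frac Pw\ge{}&\left(2n+s-t+k-k'-(n-2)(\gamma-\rho)\right)b^2\\
&-2nb\xi-2\rho b\lambda'+\frac\psi s\left(n(1-m)\xi^2+\lambda'^2\right).
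\end{align*}
Completing the squares, the second line is at least $-\frac s\psi\left(\frac n{1-m}+\rho^2\right)b^2$. Hence $P\ge wb^2(Q_1+Q_2)$, with
\begin{align*}
Q_1&=2n+s-t+k-k'-(n-2)\gamma-\frac n{1-m},\\
Q_2&=(n-2)\rho+\frac{n\zeta}{1-m}-\frac s\psi\rho^2.
\end{align*}
Since $\gamma\psi=\gamma(w-t)+mt\le w$, we have $0\le\rho\le\zeta\le1$. Furthermore $\frac s\psi\rho^2\le\frac s\psi\rho=\zeta mt/w\le\zeta m$. Thus
\[
Q_2\ge\zeta\left(\frac n{1-m}-1-m\right)\ge0.
\]
For $Q_1$ we use $k'\le2\gamma$ and $\frac n{1-m}\le\frac{nM}{M-s}=n+s-\frac{s^2}{n+s}$, and find that
\[
Q_1\ge\frac{s^2}{n+s}-(t-n)(1-\gamma)=\frac{s^2}{n+s}-\frac{(t-n)(M-t)_+}{M}\ge\frac{s^2}{n+s}-\frac{s^2}{M}>0.\qedhere
\]
\end{proof}

\section{Interpolation and uniqueness}\label{sec:unique}

Fix $s>s_*$ and $\kappa=q/(s-s_*)$. We now integrate Proposition \ref{prop:BL} along paths of support functions. As in \cite{LSX}, we begin with finitely many linear constraints and smooth them before differentiating. The parameter $\beta$ below is not needed for Theorem \ref{thm:BM}. It will let us compare solutions with different integrals.

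\begin{lem}\label{lem:finite}
Let $\beta\in\RR$, and let $Y=-Y$ be a finite set spanning $\RR^n$. For $y\in Y$ let $\chi_y=\chi_{-y}:[0,1]\to[s,\infty)$ be smooth, with $\chi_y''\le q(\chi_y'-\beta)^2/\chi_y$. Define
\[
W(\tau)=e^{-\beta\tau}\int\exp\left(-\max_{y\in Y}\left(\langle x,y\rangle-\chi_y(\tau)\right)\right)\dd x.
\]
Then $W^{-\kappa}$ is convex on $[0,1]$.
\end{lem}

\begin{proof}
Take $\epsilon>0$ so small that $d_\epsilon=s-s_*-\epsilon\log\#Y>0$, and put
\[
\phi(x,\tau)=\beta\tau+\epsilon\log\sum_{y\in Y}e^{(\langle x,y\rangle-\chi_y(\tau))/\epsilon},\qquad\ell_\epsilon(\tau)=\log\int e^{-\phi(x,\tau)}\dd x.
\]
Then $|\ell_\epsilon-\log W|\le\epsilon\log\#Y$. Let $\pi=\pi(x,\tau)$ be the probability vector on $Y$ proportional to the terms of the sum. Write $v_y=\chi_y'-\beta$, $u=\sum\pi_yv_y$ and $\bar\chi=\sum\pi_y\chi_y$. Differentiation gives
\begin{gather*}
\partial_\tau\phi=-u,\qquad\partial_\tau^2\phi=\epsilon^{-1}\Var_\pi(v)-\sum\pi_y\chi_y'',\\
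\nabla^2\phi=\epsilon^{-1}\Cov_\pi(y,y)\succ0,\qquad\nabla u=\epsilon^{-1}\Cov_\pi(y,v).
\end{gather*}
For fixed $\tau$ the functions $\phi$ and $u$ satisfy the assumptions of Proposition \ref{prop:BL}. By the Cauchy--Schwarz inequality $\|\nabla u\|^2\le\epsilon^{-1}\Var_\pi(v)$. Hence $\ell_\epsilon'=\EE u$ and
\[
\ell_\epsilon''=\EE(u-\EE u)^2-\EE\,\partial_\tau^2\phi\le q\,\EE\left[\sum\pi_y\frac{v_y^2}{\chi_y}-\frac{(u-\EE u)^2}{\psi}\right].
\]
We have $\langle x,\nabla\phi\rangle-\phi=\bar\chi-\beta\tau+\epsilon\sum\pi_y\log\pi_y\le\bar\chi-\beta\tau$ and $\phi(0,\tau)\le\beta\tau-s+\epsilon\log\#Y$. So $\psi+d_\epsilon\le\bar\chi$, and therefore
\[
\frac{u^2}{\bar\chi}\le\frac{(u-\EE u)^2}{\psi}+\frac{(\EE u)^2}{d_\epsilon}.
\]
With $\kappa_\epsilon=q/d_\epsilon$ we conclude that
\[
\ell_\epsilon''\le\kappa_\epsilon(\ell_\epsilon')^2+r_\epsilon,\qquad r_\epsilon=q\,\EE\left[\sum\pi_y\frac{v_y^2}{\chi_y}-\frac{u^2}{\bar\chi}\right].
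\]
Equivalently, $(e^{-\kappa_\epsilon\ell_\epsilon})''\ge-\kappa_\epsilon e^{-\kappa_\epsilon\ell_\epsilon}r_\epsilon$.

For fixed $\tau$ and almost every $x$ the maximum in the definition of $W$ is attained at a single $y$, and then $\pi$ tends to a point mass as $\epsilon\to0$. The integrand of $r_\epsilon$ is uniformly bounded and the densities have a common integrable majorant, so $r_\epsilon\to0$ in $L^1[0,1]$. Since $e^{-\kappa_\epsilon\ell_\epsilon}\to W^{-\kappa}$ uniformly, the limit is convex.
\end{proof}

These are the paths to which the lemma will be applied.

\begin{lem}\label{lem:paths}
For $\beta\in\RR$ and $a,b\ge s$ there is a unique number $C=C_\beta(a,b)$ such that
\[
\chi'=2\beta+C\chi^q,\qquad\chi(0)=a,\qquad\chi(1)=b
\]
has a positive solution $\chi(\tau)=\chi_\beta(\tau;a,b)$. This solution is monotone and satisfies $\chi''\le q(\chi'-\beta)^2/\chi$. The function $C_\beta$ is continuous, is increasing in $b$, and $C_{-\beta}(b,a)=-C_\beta(a,b)$. With $L=4|\beta|s^{-q}$,
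\begin{equation}\label{eq:pathbounds}
|pC-(b^p-a^p)|\le L,\qquad|\chi(\tau)^p-(1-\tau)a^p-\tau b^p|\le L\tau.
\end{equation}
\end{lem}

\begin{proof}
Solutions of this autonomous equation are constant or strictly monotone. If $a=b$, we must therefore take $C=-2\beta a^{-q}$. If $a<b$, we need $2\beta+Cr^q>0$ on $[a,b]$ and $\int_a^b(2\beta+Cr^q)^{-1}\dd r=1$. The first condition holds for $C$ in an open half-line, on which the integral decreases strictly and continuously from $\infty$ to $0$. Reversing time settles the case $a>b$ and gives $C_{-\beta}(b,a)=-C_\beta(a,b)$. Monotonicity in $b$ is the comparison principle. Next,
\[
\chi''=\frac{q\chi'(\chi'-2\beta)}{\chi}\le\frac{q(\chi'-\beta)^2}{\chi}.
\]
Integrating $(\chi^p)'=pC+2p\beta\chi^{-q}$ gives \eqref{eq:pathbounds}. In particular $C_\beta$ is locally bounded, and its continuity follows from uniqueness.
\end{proof}

Let $f,g\in\lc$ be even, with height at least $s$. The set $\Omega$ on which $h_f$ and $h_g$ are both finite is a symmetric neighborhood of $0$. For $0<\tau<1$ define
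\[
\chi_\tau(y)=\chi_\beta(\tau;h_f(y),h_g(y)),\qquad f_\tau(x)=\exp\left(-\sup_{y\in\Omega}\left(\langle x,y\rangle-\chi_\tau(y)\right)\right).
\]
As $\chi_\tau$ lies between $h_f$ and $h_g$, it is bounded near $0$ and grows at least linearly. Hence $f_\tau\in\lc$.

\begin{prop}\label{prop:interp}
We have
\[
\left(e^{-\beta\tau}\int f_\tau\right)^{-\kappa}\le(1-\tau)\left(\int f\right)^{-\kappa}+\tau\left(e^{-\beta}\int g\right)^{-\kappa}.
\]
\end{prop}

\begin{proof}
Fix $\tau$. Choose finite symmetric spanning sets $Y_1\subseteq Y_2\subseteq\cdots\subseteq\Omega$ such that the points $(y,\chi_\tau(y))$ with $y\in\bigcup Y_j$ are dense in the graph of $\chi_\tau$. Apply Lemma \ref{lem:finite} to $Y_j$ and the paths $\chi_\beta(\,\cdot\,;h_f(y),h_g(y))$. The resulting functions satisfy $W_j(0)\ge\int f$ and $W_j(1)\ge e^{-\beta}\int g$, while $W_j(\tau)\to e^{-\beta\tau}\int f_\tau$ by dominated convergence.
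\end{proof}

For $\beta=0$ we have $f_\tau=(1-\tau)\cdot f\star_p\tau\cdot g$ by \eqref{eq:pathbounds}, so the inequality of Theorem \ref{thm:BM} is proved. Differentiating at $\tau=0$ leads to a Minkowski type inequality, in which we set $C_\beta(a,\infty)=\infty$.

\begin{prop}\label{prop:mink}
Let $f,g\in\lc$ be even with height larger than $s_*$, and let $\beta=\log(\int g/\int f)$. Then
\begin{equation}\label{eq:mink}
\int C_\beta(h_f,h_g)\dd S_{f,p}+\frac1p\int\left(h_{K_g}^p-h_{K_f}^p\right)\dd T_{f,p}\ge-\beta\int f.
\end{equation}
\end{prop}

\begin{proof}
Let $s$ be the smaller of the two heights. Since $\delta(f,f)<\infty$, we have $h_f\in L^1(S_f)$ and $h_{K_f}\in L^1(T_f)$. Together with \eqref{eq:pathbounds} this shows that the left hand side of \eqref{eq:mink}, which we call $J(g)$, is well defined in $(-\infty,\infty]$.

Suppose first that $g$ has compact support, and let $\beta$ be arbitrary. We have $h_{f_\tau}\le\chi_\tau$ wherever $h_f$ is finite. Letting $|y|\to\infty$ along rays and using \eqref{eq:pathbounds}, we also get
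\[
h_{K_{f_\tau}}\le H_\tau:=\left((1-\tau)h_{K_f}^p+\tau h_{K_g}^p\right)^{1/p}.
\]
By Theorem \ref{thm:known}, Proposition \ref{prop:interp} and the inequality $\log(1+r)\le r$,
\begin{align*}
\int\frac{\chi_\tau-h_f}{\tau}\dd S_f+\int\frac{H_\tau-h_{K_f}}{\tau}\dd T_f
&\ge\frac{\int f}{\tau}\log\frac{\int f_\tau}{\int f}\\
&\ge\left(\beta+\frac{1-\left(e^\beta\int f/\int g\right)^\kappa}{\kappa}\right)\int f.
\end{align*}
A $p$-mean is at most the arithmetic mean, so the two integrands are bounded above by $(h_g^p+L)^{1/p}=O(1+|y|)$ and by $h_{K_g}=O(1)$ respectively. These bounds are integrable. As $\tau\to0$ the integrands converge almost everywhere to $2\beta+C_\beta(h_f,h_g)h_f^q$ and to $\frac1p(h_{K_g}^p-h_{K_f}^p)h_{K_f}^q$. Since $S_f(\RR^n)=\int f$, Fatou's lemma gives
\[
J(g)\ge\left(-\beta+\frac{1-\left(e^\beta\int f/\int g\right)^\kappa}{\kappa}\right)\int f.
\]
For general $g$, keep $\beta=\log(\int g/\int f)$ fixed and apply this to $g_R=g\oo_{\{|x|\le R\}}$. We have $J(g)\ge J(g_R)$ by monotonicity, and letting $R\to\infty$ finishes the proof.
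\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(1)$]
Let $\beta=\log(\int g/\int f)$. The functions $h_f^p,h_g^p$ are $\mu$-integrable and $h_{K_f}^p,h_{K_g}^p$ are $\nu$-integrable, because $\delta(f,f)$ and $\delta(g,g)$ are finite. So by \eqref{eq:pathbounds} the number
\[
J=\int C_\beta(h_f,h_g)\dd\mu+\frac1p\int\left(h_{K_g}^p-h_{K_f}^p\right)\dd\nu
\]
is finite. Exchanging $f$ and $g$ changes the signs of $\beta$ and $J$. Applying Proposition \ref{prop:mink} in both orders therefore gives
\begin{equation}\label{eq:twosided}
-\beta\frac{\int f}{c_f}\le J\le-\beta\frac{\int g}{c_g}.
\end{equation}
If $\int f<\int g$, this says that $c_f/\int f\le c_g/\int g$, and in particular $c_f<c_g$. Thus $c_f=c_g$ forces $\int f=\int g$, and only this case remains.

In this case $\beta=0$, and $J=0$ by \eqref{eq:twosided}. For $0<r\le p$ consider
\[
\Delta(r)=\int\frac{(h_g/h_f)^r-1}{r}\,h_f\dd S_f+\int\frac{(h_{K_g}/h_{K_f})^r-1}{r}\,h_{K_f}\dd T_f.
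\]
Then $\Delta(p)=c_fJ=0$. If $r<p$ is close to $p$, both heights exceed $n(1-r)/r$, so Proposition \ref{prop:mink} with $r$ in place of $p$ gives $\Delta(r)\ge0$. But $(z^r-1)/r$ is strictly increasing in $r$ for every positive $z\ne1$. Hence $h_f=h_g$ $\mu$-almost everywhere and $h_{K_f}=h_{K_g}$ $\nu$-almost everywhere. By \eqref{eq:problem} the pairs $(S_f,T_f)$ and $(S_g,T_g)$ are then proportional, and they are equal because $S_f$ and $S_g$ have the same mass. By Theorem \ref{thm:known}$(3)$, $g$ is a translate of $f$. Both are even and integrable, so $f=g$.
\end{proof}

\section{Existence with a prescribed constant}\label{sec:exist}

We use the constrained minimization problem of \cite{R1}, with a boundary term added. Uniqueness will make the constant depend continuously on the constraint.

For an admissible pair there is a number $\Lambda$ such that
\begin{gather*}
\mu(\RR^n)\ge\frac1\Lambda,\qquad\int(1+|y|^p)\dd\mu+\nu(\Sph)\le\Lambda,\\
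\min_{\theta\in\Sph}\int|\langle y,\theta\rangle|^p\dd(\mu+\nu)\ge\frac1\Lambda.
\end{gather*}
In this section $C$, $a_0$ and $c_0$ denote constants depending only on $n$, $p$ and $\Lambda$. Define
\begin{gather*}
I(f)=\int h_f^p\dd\mu+\int h_{K_f}^p\dd\nu,\\
m(a)=\inf\left\{I(f):\ f\in\lc\text{ is even},\ f(0)\ge1,\ \int f\ge a\right\}.
\end{gather*}

\begin{lem}\label{lem:minimizer}
For $a\ge a_0$ the infimum $m(a)$ is attained. Every minimizer has integral $a$ and height at least $s_*+1$.
\end{lem}

\begin{proof}
Let $a\ge e$. Testing with $a$ times the indicator of a ball of volume $1$ shows that $m(a)\le C(\log a)^p$. Let $f$ be a competitor with $I(f)\le m(a)+1$. Let $R\theta$, with $|\theta|=1$, be a point of $\{f\ge f(0)/e\}$ farthest from the origin. Then $h_f(y)+1\ge R|\langle y,\theta\rangle|$ and $h_{K_f}(y)\ge R|\langle y,\theta\rangle|$, so $R^p/\Lambda\le I(f)+\Lambda$. Also $(\log f(0))^p\le\Lambda I(f)$. Using log-concavity for the last inequality, we get
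\begin{equation}\label{eq:apriori}
R\le C\log a,\qquad\log f(0)\le C\log a,\qquad f(x)\le f(0)e^{1-|x|/R}.
\end{equation}
Integration gives $a\le Cf(0)(\log a)^n$. So the height of $f$ is at least $s_*+1$ once $a\ge a_0$.

Now let $f_j$ be a minimizing sequence. By \eqref{eq:apriori} it has an exponentially decaying majorant. The selection theorem for convex functions (\cite[Theorems 7.6 and 7.17]{RW}) gives a subsequence converging to an even $f\in\lc$ at every point outside $\partial K_f$. In particular $f_j(0)\to f(0)$ and $\int f_j\to\int f$. The suprema defining $h_f$ and $h_{K_f}$ may be taken over the interior of $K_f$, so
\begin{equation}\label{eq:lsc}
h_f\le\liminf h_{f_j},\qquad h_{K_f}\le\liminf h_{K_{f_j}}.
\end{equation}
By Fatou's lemma $f$ is a minimizer. If a minimizer had integral larger than $a$, multiplying it by a number slightly smaller than $1$ would decrease $I$.
\end{proof}

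Instead of differentiating at a minimizer, we compare it with the solution of a problem with $p=1$.

\begin{lem}\label{lem:EL}
For $a\ge a_0$, every minimizer $f$ is a solution with constant $a/\int h_f^{-q}\dd\mu$.
\end{lem}

\begin{proof}
Since $f(0)>1$, there is $\epsilon>0$ with $h_f(y)\ge\epsilon(1+|y|)$ on $\RR^n$ and $h_{K_f}\ge\epsilon$ on $\Sph$. Since $I(f)<\infty$, these functions are finite $\mu$- and $\nu$-almost everywhere respectively. So the pair $(h_f^{-q}\mu,h_{K_f}^{-q}\nu)$ satisfies the conditions of Theorem \ref{thm:known}$(3)$; its first moment is finite because $\int|y|^p\dd\mu<\infty$. By uniqueness, the corresponding function has an even translate. Multiplying it by a constant, we get an even $g\in\lc$ and $c>0$ with
\[
\int g=a,\qquad S_g=c\,h_f^{-q}\mu,\qquad T_g=c\,h_{K_f}^{-q}\nu.
\]
For small $\tau>0$ the function $k=((1-\tau)\cdot f)\star(\tau\cdot g)$ has positive height, and $\int k\ge a$ by the Pr\'ekopa--Leindler inequality. The concavity of $r\mapsto r^p$ and Theorem \ref{thm:known} give
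\[
I(k)-I(f)\le\frac{p\tau}{c}\left(\delta(g,g)-\delta(g,f)\right)\le0.
\]
So $k$ is a minimizer as well, and $\int k=a=\int f=\int g$. By Dubuc's description of equality in the Pr\'ekopa--Leindler inequality (\cite{Dub}), this happens only if $g$ is a translate of $f$. Hence $g=f$. The value of $c$ follows from $S_f(\RR^n)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(2)$]
Only existence is left to prove. By the two lemmas and part $(1)$, for every $a\ge a_0$ the minimizer is unique. Denote it by $f_a$, and its constant by $c(a)$. Since $h_{f_a}\ge1$ we have $c(a)\ge a/\Lambda$. Jensen's inequality gives $c(a_0)\le a_0\Lambda^{1/p}m(a_0)^{q/p}\le c_0$. We will show that $c(a)$ is continuous, and therefore takes every value in $[c_0,\infty)$.

Let $a_j\to a$. Testing with $(a_j/a)f_a$ shows that $\limsup m(a_j)\le m(a)$. As in Lemma \ref{lem:minimizer}, every subsequence of $f_{a_j}$ has a further subsequence converging to a minimizer for $a$, which must be $f_a$. Along it, both terms of $I$ are lower semi-continuous and their sum converges to $I(f_a)$. Hence $\int h_{f_{a_j}}^p\dd\mu\to\int h_{f_a}^p\dd\mu$. By \eqref{eq:lsc} and dominated convergence also $\int(h_{f_a}^p-h_{f_{a_j}}^p)_+\dd\mu\to0$, so $h_{f_{a_j}}^p\to h_{f_a}^p$ in $L^1(\mu)$. As $r\mapsto r^{-q/p}$ is Lipschitz on $[1,\infty)$, Lemma \ref{lem:EL} now gives $c(a_j)\to c(a)$.
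\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Let $\sigma$ be the surface measure on $\Sph$, and for $0<\rho\le1$ let $\mu_\rho$ be the image of $\mu$ under $y\mapsto\rho y$. The pairs $(\mu_\rho,\sigma)$ are admissible with a common $\Lambda$, and so with a common $c_0$. Choose $\rho$ with $\rho^{-n}\ge c_0$, and let $g$ be the solution with $S_{g,p}=\rho^{-n}\mu_\rho$ found above. Put $f(x)=g(x/\rho)$. Then $h_f(y)=h_g(\rho y)$, and $S_f$ is the image of $\rho^nS_g$ under $y\mapsto y/\rho$. Hence $S_{f,p}=\mu$.
\end{proof}

\section{Optimality}\label{sec:examples}

We finish by proving the negative statements of Theorems \ref{thm:main} and \ref{thm:BM}. Let $B$ be the Euclidean unit ball and $\sigma$ the surface measure on $\Sph$.

\subsection*{The inequality}
For $z>0$ and $r\in\RR$ let $f_{z,r}=e^z\oo_{e^rB}$, whose support function is $z+e^r|y|$. The $L^p$-combination of two such functions is $f_{z(\tau),r(\tau)}$, where $z^p$ and $e^{pr}$ are affine in $\tau$. Indeed, the $p$-mean of the two support functions is at least $z(\tau)+e^{r(\tau)}|y|$, and has the same value at $0$ and the same slope at infinity. So $\ell(\tau)=\log\int f_{z(\tau),r(\tau)}$ satisfies
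\[
\ell'=z'+nr',\qquad\ell''=\frac{qz'^2}{z}-pnr'^2.
\]
If $z>s_*$, the direction $z'=z/q$, $r'=-1/p$ gives $\ell''=\frac{q}{z-s_*}\ell'^2\neq0$. Thus $e^{-\kappa\ell}$ is not convex for $0<\kappa<q/(z-s_*)$, and letting $z\downarrow s$ shows that the exponent in Theorem \ref{thm:BM} is optimal. If $z<s_*$, the direction $z'=n$, $r'=-1$ gives $\ell'=0$ and $\ell''>0$. Then $\ell$ has a strict local minimum, which proves the last claim of that theorem.

\subsection*{The threshold for uniqueness}
Consider the continuous functions $f(x)=\exp(z-(|x|-R)_+)$ with $z>0$ and $R=Le^r$, where $L$ is large. Put $j(R)=\int_0^\infty(R+t)^{n-1}e^{-t}\dd t$. Then $T_f=0$, $\int f=e^z|B|(R^n+nj(R))$, and $S_{f,p}=A_0\delta_0+A_1\sigma$ with
\[
A_0=z^qe^z|B|R^n,\qquad A_1=(z+R)^qe^zj(R).
\]
After subtracting constants that depend only on $n,p,L$, the map $(z,r)\mapsto(\log\int f,\log(A_0/A_1))$ converges locally uniformly, as $L\to\infty$, to
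\[
\Phi(z,r)=(z+nr,\ q\log z+pr).
\]
On the line $z+nr=0$ the second coordinate equals $q\log z-pz/n$, which has a strict maximum at $z=s_*$. So for $0<s<s_*$ there are two points with the same image under $\Phi$ and with heights $s<z_1<s_*<z_2$. The Jacobian $p-nq/z$ vanishes at neither point. By the stability of the Brouwer degree, for large $L$ the approximating map takes this common value near each of them. We obtain two different functions of height larger than $s$, with equal integrals, that solve \eqref{eq:problem} for the same admissible pair $(\mu,0)$.

The same argument applies to $(\log A_0,\log A_1)$, for which the limiting map is $(q\log z+z+nr,\ z+(n-p)r)$ and the critical height is $q(n-p)/p=s_*-q$. So for every $s<s_*-q$ there are two different solutions with the same constant and with heights larger than $s$, as claimed at the end of Section \ref{sec:intro}.

\subsection*{Small constants}
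Let $\nu=0$ and $\mu=\frac12\left(\delta_0+\sum_{i=1}^n(\delta_{e_i}+\delta_{-e_i})\right)$. Suppose that $f=e^{-\phi}$ is a solution with constant $c$ and height $z$. Since $\mu$ has an atom at $0$ we have $z>0$, so $S_f$ has the same support as $\mu$. Thus $\phi$ is Lipschitz on $K_f$ and $f>0$ on $\partial K_f$, and $T_f=0$ forces $K_f=\RR^n$. Writing $h_f(e_i)=z+R_i$ with $R_i\ge0$, we get
\[
\phi(x)=-z+\max_i\,(|x_i|-R_i)_+.
\]
The masses of $S_f$ at $0$ and at $e_1$ are
\[
m_0=2^ne^z\prod_{i=1}^nR_i,\qquad m_1=2^{n-1}e^z\int_0^\infty e^{-t}\prod_{i=2}^n(R_i+t)\dd t.
\]
As $m_0>0$, all $R_i$ are positive, and $m_1\ge\max\{1,m_0/(2R_1)\}$. The equations $c/2=z^qm_0=(z+R_1)^qm_1$ give $m_0\ge m_1$, so $R_1\ge\frac12$. Hence $c\ge2\cdot2^{-q}>1$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
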